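# Universally optimal stackings of lattice layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the Gaussian energy of parameter $\alpha$ among stackings of parallel copies of a lattice. Bétermin and Petrache proved that if the layers have spacing $t$ and their shifts lie in a finite symmetric set, then the cyclic order is optimal for $\alpha\ge 1/(2\pi t^2)$. We prove this for every $\alpha>0$, and then allow arbitrary shifts. For triangular layers of side one, shifted and rotated freely, the ABC stacking is optimal for all $\alpha$ if and only if $t\ge1/\sqrt{24}$. The endpoint is the BCC lattice, and the range contains the simple cubic and FCC lattices. For $t\ge1/\sqrt6$ the heights of the layers may be arbitrary as well. For freely shifted layers $\mathbb Z^n$, $n\ge2$, the exact range is $t^2\ge\max\{1/4,n/12\}$.

**AMS Classification:** Primary 74G65; Secondary 82B20, 11F27.
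**Keywords:** Theta functions, Layering, Universal optimality, Ground state.

## 1. Introduction and main results

This paper concerns the Gaussian energy
$$\theta_\Lambda(\alpha)=\sum_{p\in\Lambda}e^{-\pi\alpha|p|^2}$$
of a Bravais lattice $\Lambda\subset\mathbb R^d$, and the corresponding energy per point of layered configurations. A configuration which minimizes it within some class for every $\alpha>0$ is *universally optimal* in that class. By Bernstein's theorem, it is then also a minimizer for all completely monotone functions of the squared distance.

Without any restriction on the competitors, universal optima are known in dimension $1$ [16, 5] and in dimensions $8$ and $24$ [7]. The recent preprint [13] treats dimension $2$. In dimension $3$, Luo and Wei [10] have announced a proof that the best Bravais lattice of density one is BCC for $\alpha<1$ and FCC for $\alpha>1$; see [11] for dimension $4$. These last results do not cover non-lattice competitors.

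The most natural such competitors are the fibered configurations of Conway and Sloane [8]. Cohn and Kumar [6] studied their Gaussian energies, and Salmon [15] obtained linear programming bounds for their packing densities. For recent computations on stackings of triangular layers, see [14]. The closest earlier result is the layering theorem of Bétermin and Petrache [2, Thm. 1.1], which we improve here.

Let $\Lambda_0\subset\mathbb R^{d-1}$ be a Bravais lattice. A *stacking of $\Lambda_0$ with mean spacing $t$* is a set
$$\mathcal C=\bigcup_{h\in\mathbb Z}L_h\times\{tz_h\},\qquad L_h=R_h\Lambda_0+\mathbf s(h),$$
where the $R_h$ are rotations, $z_h<z_{h+1}$, and $L_{h+N}=L_h$, $z_{h+N}=z_h+N$ for some period $N$. The period is arbitrary. The stacking is *equally spaced* if $z_h=h$. If moreover all $R_h$ are the identity, we denote it by $\Lambda_{\mathbf s}$. As in [2, Sec. 2.4], the energy is averaged over a period:
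$$\theta_{\mathcal C}(\alpha)=\frac1N\sum_{h=1}^N\sum_{k\in\mathbb Z}K_{hk}\,e^{-\pi\alpha t^2(z_h-z_k)^2}.$$
Here $K_{hk}$ is the mean over $p\in L_h$ of $\sum_{p'\in L_k}e^{-\pi\alpha|p-p'|^2}$.

### 1.1. Shifts in a finite symmetric set

Let $H\subset\mathbb R^{d-1}$ consist of $m\ge2$ points, distinct modulo $\Lambda_0$, such that
$$\Delta(\alpha):=\theta_{\Lambda_0}(\alpha)-\theta_{\Lambda_0+x-y}(\alpha)$$
is the same for all $x\ne y$ in $H$. This holds under the symmetry hypothesis of [2], and $\Delta(\alpha)>0$ by Poisson summation. A map $\mathbf s_*:\mathbb Z\to H$ is *cyclic* if it is $m$-periodic and onto.

**Theorem 1.1.** *For all $\alpha,t>0$ there are $w_1,\dots,w_{m-1}>0$ such that every periodic $\mathbf s:\mathbb Z\to H$ satisfies*
$$\theta_{\Lambda_{\mathbf s}}(\alpha)-\theta_{\Lambda_{\mathbf s_*}}(\alpha)\ge2\Delta(\alpha)\sum_{k=1}^{m-1}w_k\nu_k,$$
*where $\nu_k$ is the frequency of the indices $h$ with $\mathbf s(h)=\mathbf s(h+k)$. Hence the minimizers are exactly the cyclic maps.*

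In [2], optimality is obtained when $\alpha\ge1/(2\pi t^2)$, or when $\mathbf s$ has period at most $m$. Optimality for all $\alpha$ can also be deduced from the one-dimensional theorem of [16, 5], applied to each shift separately. Our proof gives a remainder term, which will let us dispense with $H$.

### 1.2. Triangular layers in arbitrary position

Let $A_2$ be the triangular lattice generated by $(1,0)$ and $(\frac12,\frac{\sqrt3}2)$, and let $c=(\frac12,\frac1{2\sqrt3})$. Write $\Lambda^t_{ABC}$ for the stacking $\Lambda_{\mathbf s}$ with $\mathbf s(h)=hc$. It is a BCC lattice for $t^2=1/24$, a simple cubic lattice for $t^2=1/6$, and an FCC lattice for $t^2=2/3$. Our main result is the following.

**Theorem 1.2.**

1. *If $t\ge1/\sqrt{24}$, then for every $\alpha>0$ and every equally spaced stacking $\mathcal C$ of $A_2$ with spacing $t$,*
$$\theta_{\mathcal C}(\alpha)\ge\theta_{\Lambda^t_{ABC}}(\alpha),\tag{1.1}$$
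*with equality only if $\mathcal C$ is isometric to $\Lambda^t_{ABC}$.*
2. *If $t<1/\sqrt{24}$, then for all large $\alpha$ inequality (1.1) fails for some $\mathcal C=\Lambda_{\mathbf s}$.*

Each of the three cubic lattices is therefore universally optimal against all shifts and rotations of its triangular layers. This includes values of $\alpha$ for which it is not the best Bravais lattice. From the simple cubic spacing on, and in particular for FCC, we can also free the heights.

**Theorem 1.3.** *If $t\ge1/\sqrt6$, then (1.1) holds for every $\alpha>0$ and every stacking $\mathcal C$ of $A_2$ with mean spacing $t$, with the same case of equality.*

We do not know whether Theorem 1.3 holds for $1/\sqrt{24}\le t<1/\sqrt6$.

### 1.3. Square and cubic layers

For $\Lambda_0=\mathbb Z^n$, let $\Lambda^t_{AB}$ be the stacking $\Lambda_{\mathbf s}$ with $\mathbf s(h)=h(\frac12,\dots,\frac12)$.

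**Theorem 1.4.** *Let $n\ge2$. The lattice $\Lambda^t_{AB}$ minimizes $\theta_{\Lambda_{\mathbf s}}(\alpha)$ among all periodic $\mathbf s:\mathbb Z\to\mathbb R^n/\mathbb Z^n$, for every $\alpha>0$, if and only if $t^2\ge\max\{1/4,n/12\}$. It is then the only minimizer up to translation.*

For $n=2$ the endpoint is again BCC, and FCC corresponds to $t^2=1/2$. For $n=3$ the endpoint is similar to $D_4$.

We pass from stackings to spectral measures, in the spirit of Luttinger and Tisza [12], and use the interpolation method of Cohn and Kumar [5]. Hardin and Tenpas [9] used trigonometric minorants of low degree for the theta function of $A_2$ in planar problems. The numerical checks below only require evaluating elementary functions and rapidly convergent series at a few points.

**Structure of the paper.** Section 2 contains an interpolation lemma and the proof of Theorem 1.1. Theorems 1.2, 1.3 and 1.4 are proved in Sections 3, 4 and 5 respectively. Section 6 states the remaining question.

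## 2. Layering with a finite set of shifts

### 2.1. Preliminaries

Throughout, $\beta=\pi\alpha$, $a=\beta t^2$ and $g_k=e^{-ak^2}$. We write $T_k(\cos\omega)=\cos k\omega$. Jacobi's triple product gives
$$G(x)=G_a(x):=\sum_{k\in\mathbb Z}g_kT_k(x)=\prod_{j\ge1}(1-e^{-2ja})\big(1+2xe^{-(2j-1)a}+e^{-(4j-2)a}\big).$$
The factors are affine, increasing and positive on $[-1,1]$. So on this interval $G$ is log-concave, and $G$, its derivatives and its divided differences $G[x_0,\dots,x_l]$ are all positive.

Let $(Q_{hk})$ be a real positive semidefinite kernel on $\mathbb Z$ with $Q_{h+N,k+N}=Q_{hk}$. Its averages $r_k=\frac1N\sum_{h=1}^NQ_{h,h+k}$ form a positive definite sequence. By Herglotz's theorem, $r_k=\int T_k\,d\sigma$ for a finite positive measure $\sigma$ on $[-1,1]$, the *spectral measure*. Therefore
$$\sum_{k\in\mathbb Z}g_kr_k=\int G\,d\sigma,\qquad 0\le r_0-r_{jk}\le j^2(r_0-r_k).\tag{2.1}$$

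The next lemma is the argument of [5] for the regular polygon, which we apply on the Fourier side.

**Lemma 2.1.** *Let $x_1\le\dots\le x_{m-1}$ be the numbers $\cos(2\pi j/m)$, $1\le j\le m-1$, and let $x_m=-1$. Let $W=w_0+2\sum_{k=1}^{m-1}w_kT_k$ interpolate $G$ at $x_1,\dots,x_m$, counted with multiplicity. Then $w_1,\dots,w_{m-1}>0$. Moreover, if $r,r^*$ are real positive definite sequences with $r_0=r_0^*$, and the spectral measure of $r^*$ is carried by these nodes, then*
$$\sum_{k\in\mathbb Z}g_k(r_k-r_k^*)\ge2\sum_{k=1}^{m-1}w_k(r_k-r_k^*).\tag{2.2}$$

*Proof.* For $0\le l\le m-1$ with $l\equiv m-1\pmod 2$, let $p_l$ be the monic polynomial whose roots are the $l$ $m$-th roots of unity closest to $-1$. By the Gaussian binomial theorem,
$$p_l(z)=\sum_{j=0}^lz^j\prod_{i=1}^j\frac{\sin((l-i+1)\pi/m)}{\sin(i\pi/m)},$$
so its coefficients are positive. Put $x=(z+z^{-1})/2$. For $1\le l\le m-1$, the product $\prod_{i\le l}(x-x_i)$ equals $(2z)^{-l}p_l^2$ or $(2z)^{-l}p_{l-1}p_{l+1}$, according to the parity of $l$. It is thus a combination of $T_0,\dots,T_l$ with positive coefficients. Newton's formula
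$$W=\sum_{l=0}^{m-1}G[x_1,\dots,x_{l+1}]\prod_{i\le l}(x-x_i)$$
now gives $w_k>0$. On $[-1,1]$ we have
$$G-W=G[x_1,\dots,x_m,x]\,(x+1)\,2^{1-m}|p_{m-1}(z)|^2\ge0.$$
Integrating against the two spectral measures yields (2.2). ∎

### 2.2. Optimality of the cyclic order - Proof of Theorem 1.1

The kernel $\mathbf 1_{\mathbf s(h)=\mathbf s(k)}-1/m$ is a Gram matrix of vertices of a regular simplex. Its averages are $r_k=\nu_k-1/m$. For a cyclic map they are $r_k^*=\frac1m\sum_{j=1}^{m-1}T_k(x_j)$, which equals $-1/m$ for $0<k<m$. The difference of the energies is $\Delta(\alpha)\sum_kg_k(r_k-r_k^*)$, so (2.2) gives the inequality. Finally, $\nu_1=\dots=\nu_{m-1}=0$ means that any $m$ consecutive shifts are distinct, that is, $\mathbf s$ is cyclic. ∎

## 3. Equally spaced triangular layers

### 3.1. Splitting the interaction of two layers

Put $e(x)=e^{2\pi ix}$, $n(\xi)=\frac34|\xi|^2$, $\kappa=2\pi/(\sqrt3\beta)$ and $q=e^{-4\pi^2/(3\beta)}$. By Poisson summation,
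$$K(u):=\sum_{p\in A_2}e^{-\beta|p+u|^2}=\kappa\sum_{\xi\in A_2^*}q^{n(\xi)}e(\xi\cdot u).$$
The triangular lattice $M=A_2+\mathbb Zc$ has covering radius $1/3$, and its dual is $M^*=\{\xi\in A_2^*:3\mid n(\xi)\}$. The part of the Fourier series supported on $M^*$ is
$$\bar K(u)=\tfrac13\big(K(u)+K(u+c)+K(u-c)\big).$$
We set
$$\mathcal D=K-K(c),\qquad\mathcal Y=\bar K(0)-\bar K\ge0.$$
Baernstein [1] proved that $\mathcal D\ge0$. Lemmas 3.1 and 3.3 are quantitative forms of his theorem.

Let $F(u)=\sum_{\xi\in A_2^*}f(n(\xi))e(\xi\cdot u)$ be an absolutely convergent series with $f$ real. Given a stacking, let $F_{hk}$ be the mean of $F(R_k^{-1}(p-\mathbf s(k)))$ over $p\in L_h$. For $F=K$ this is the quantity $K_{hk}$ of the introduction. Averaging term by term gives
$$F_{hk}=\sum_\xi f(n(\xi))\,e_h(\xi)\overline{e_k(\xi)},\qquad e_h(\xi)=\mathbf 1_{R_hA_2^*}(\xi)\,e(\xi\cdot\mathbf s(h)).\tag{3.1}$$
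So the kernels of $K$, $\bar K$, $K-\bar K$ and $\bar K-\kappa$ are positive semidefinite. Pointwise inequalities between functions pass to their kernels. We write $\langle F\rangle_k=\frac1N\sum_{h=1}^NF_{h,h+k}$.

Pairing $p$ with $-p$ shows that every lattice $\Lambda$ satisfies
$$\theta_{\Lambda+u}(\alpha)\ge e^{-\beta|u|^2}\theta_\Lambda(\alpha).\tag{3.2}$$

### 3.2. Estimates for $\beta\le14.4$

In this range $q<0.401$, so $q^3<1/15$. The function
$$\rho(q)=\frac{1+9q^3}{8q^2(1+4.3q^6)}$$
is decreasing on $(0,0.401]$, and exceeds $1.2$ there.

**Lemma 3.1.** *If $\beta\le14.4$, then $\mathcal D+\mathcal Y\ge\rho(q)\,\mathcal Y$ on $\mathbb R^2$.*

*Proof.* Let $\xi_1,\xi_2,\xi_3$ be shortest vectors of $A_2^*$ with sum zero. Put $z_j=e(\xi_j\cdot u)$ and
$$\phi=z_1+z_2+z_3=x+iy,\qquad X=\frac{3+2x}9,\qquad Y=1-\frac{|\phi|^2}9.$$
Since $z_1z_2z_3=1$, we have $9X=|1+z_1+\bar z_2|^2$ and $\phi(2u)=\phi^2-2\bar\phi$. Direct expansion gives
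$$X(2u)=2Y-8X+9X^2,\qquad 9(8X-Y)=(x+1)(x+15)+y^2,$$
$$36X^3-(Y-6X)^2=\tfrac1{81}\prod_{i<j}|z_i-z_j|^2.$$
The last identity gives $Y\le6X+6X^{3/2}\le7X+9X^2$, and hence $X(2u)\ge3Y-15X$. It also gives $Y\le8X$ when $X\le1/9$. When $X\ge1/9$ we have $x\ge-1$, and $Y\le8X$ follows from the second identity.

Now $\mathcal D+\mathcal Y=(K-\bar K)(u)-(K-\bar K)(c)$. Split $A_2^*\setminus M^*$ into regular hexagons centred at $0$. The sum of $e(\xi\cdot u)$ over a hexagon is at least $-3$, as for $9X-3$, and it equals $-3$ at $u=c$. Keeping only the hexagons $n=1$ and $n=4$, we get
$$\frac{\mathcal D+\mathcal Y}{9\kappa q}\ge X+q^3X(2u)\ge(1-15q^3)X+3q^3Y\ge\frac{1+9q^3}8\,Y.$$

To bound $\mathcal Y$, identify $\mathbb R^2$ with $\mathbb C$. Then
$$\mathcal Y(u)=9\kappa\sum_\zeta q^{3|\zeta|^2}Y(\zeta u),\qquad \zeta=j+le^{i\pi/3},\quad j\ge1,\ l\ge0.$$
Since $18Y=\sum_{n(\xi)=3}|1-e(\xi\cdot u)|^2$, the function $\sqrt Y$ is subadditive and invariant under rotation by $\pi/3$. Thus $Y(\zeta u)\le(j+l)^2Y(u)$. As $|\zeta|^2\ge\frac34(j+l)^2$,
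$$\frac{\mathcal Y}{9\kappa q^3}\le\Big(1+4q^6+4q^9+\sum_{i\ge3}i^3q^{9i^2/4-3}\Big)Y\le(1+4.3q^6)\,Y.$$
The two estimates give the lemma. ∎

From now on $W,w_1,w_2$ are those of Lemma 2.1 for $m=3$, with nodes $-\frac12,-\frac12,-1$.

**Lemma 3.2.** *Let $\chi=G'(1)/W'(1)$.*

1. *We have $G(1)-G(x)\le\chi\,(W(1)-W(x))$ on $[-1,1]$.*
2. *If $\beta\le\min\{14.4,\,24a\}$, then $\chi<\rho(q)$.*

*Proof.* **Step 1:** *The first assertion.* The function $G[1,x]-\chi W[1,x]$ is convex and vanishes at $x=1$. It suffices to show that it is nonpositive at $x=-1$. We have
$$W=G(-\tfrac12)+G'(-\tfrac12)(x+\tfrac12)+G[-1,-\tfrac12,-\tfrac12](x+\tfrac12)^2,$$
so $W'(1)\le3W[1,-1]$. Also $R:=G-W=(x+1)(x+\frac12)^2Q(x)$ with $Q,Q'>0$. Thus $R[1,-1]=\frac94Q(1)$ and $R'(1)\ge\frac{33}4Q(1)$. Hence $R[1,-1]/W[1,-1]\le R'(1)/W'(1)=\chi-1$, as required.

The formula for $W$ also gives
$$W'(1)=7G'(-\tfrac12)-12G(-\tfrac12)+12G(-1).\tag{3.3}$$

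**Step 2:** *The second assertion for $a\ge0.6$.* We have $G'(1)=2\sum_{k\ge1}k^2g_k$. By (3.3), $W'(1)=2\sum_{k\ge1}\lambda_kg_k$, where $(\lambda_1,\dots,\lambda_4)=(1,4,-24,46)$ and $|\lambda_k|\le7k+24$. Since $\sum_{k\ge5}(k^2+7k+24)g_k<g_4$, the sum $\sum_{k\ge4}(\lambda_k-k^2)g_k$ is positive. Therefore
$$\chi-1\le\frac{33}{e^{8a}+4e^{5a}-24}\le\frac{33}{177}<0.2<\rho(q)-1.$$

**Step 3:** *The second assertion for $a\le0.6$.* As $\rho$ is decreasing, we may assume $\beta=24a$, so that $q=e^{-\pi^2/(18a)}$. Put $C=\sqrt{\pi/a}$. The formula $G(\cos\omega)=C\sum_je^{-(\omega+2\pi j)^2/(4a)}$ gives
$$G'(1)\le\frac C{2a},\qquad G'(-\tfrac12)\ge\frac{2\pi C}{3\sqrt3\,a}(q^2-2q^8),$$
$$G(-\tfrac12)\le C(q^2+1.01q^8),\qquad G(-1)\ge2Cq^{9/2}.$$
Set $f_1=1+9q^3$ and $f_2=2.116-3a+6aq^{5/2}$. By (3.3),
$$\frac{\rho(q)}\chi\ge\frac{f_1\,(f_2-6.1q^6)}{1+4.3q^6}.$$
Since $f_1<1.581$, it is enough to prove $f_1f_2>f_3:=1+14q^6$.

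The three functions are convex in $a\in(0,0.6]$. The function $f_3$ is increasing, and its values at $a=0.37,\,0.5,\,0.6$ are below $1.002,\,1.02,\,1.06$ respectively. For $a\le0.37$ we have $f_1f_2\ge1.006>f_3$. On the remaining range, the tangent lines at $0.5$ and at $0.6$ give
$$f_1f_2\ge\big(1.335-2.21(0.5-a)\big)\big(0.809+1.55(0.5-a)\big)\quad\text{on }[0.37,0.5],$$
$$f_1f_2\ge\big(1.58-2.66(0.6-a)\big)\big(0.682+0.99(0.6-a)\big)\quad\text{on }[0.5,0.6].$$
Both right-hand sides are concave, so it suffices to compare them with $f_3$ at the endpoints. The first exceeds $1.05$ at both endpoints. The second exceeds $1.026$ at $0.5$ and $1.077$ at $0.6$. ∎

### 3.3. Estimates for $\beta\ge14.4$

In this range $K(0)\le1.0001$ and $K(c)\le3.01e^{-\beta/3}$. Let $\delta(u)\le1/\sqrt3$ be the distance from $u$ to the set $A_2\pm c$ of deep holes.

**Lemma 3.3.** *If $\beta\ge14.4$, then $\mathcal D(u)\ge3.01\,e^{-\beta/3}\big(1-e^{-3\beta\delta(u)^2}\big)$.*

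*Proof.* Split $A_2$ into orbits of the rotation by $2\pi/3$ about a deep hole nearest to $u$. Put $y=\beta\delta^2$. An orbit of radius $R$ contributes
$$e^{-\beta R^2}\Big(e^{-y}\sum_{j=1}^3e^{x_j}-3\Big)$$
to $\mathcal D(u)$, where $\sum x_j=0$, $\sum x_j^2=6x^2$, $x_j\ge-2x$, and $x=\beta R\delta$. The quadratic interpolating the exponential at $-2x,x,x$ lies below it on $[-2x,\infty)$. Hence $\sum e^{x_j}\ge\psi(x):=2e^x+e^{-2x}$. Moreover
$$\psi(x)-3=4(\cosh x-1)+4e^{-x}\sinh^2\tfrac x2\ge x^2\Big(2+\frac{x^2}6+\frac{2-x}e\Big)\ge2.53x^2.$$

All orbits but the first have $R\ge2/\sqrt3$, so $y\le\min\{x/2,\,x^2/19\}$. Then $\psi(x)\ge3e^y$: use $\psi\ge2e^x$ if $x\ge1$, and $\psi\ge3+2.53x^2$ if $x\le1$. These orbits contribute nonnegatively.

For the first orbit $R=1/\sqrt3$, so $x^2\ge4.8y$. We must show that $e^{-y}\sum e^{x_j}\ge6.01-3.01e^{-3y}$. There are three cases.

- If $y\le0.7$, it suffices that $3+12.14y-6.01e^y+3.01e^{-2y}\ge0$. This function vanishes at $0$. Its derivative is concave and positive at $0$, so the function first increases and then decreases. Its value at $0.7$ exceeds $0.13$.
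- If $y\ge0.7$ and $\delta\le1/3$, note that $x-y=\beta\delta(1/\sqrt3-\delta)$ is concave in $\delta$. It exceeds $1.13$ both when $y=0.7$ and when $\delta=1/3$. Thus $e^{-y}\psi(x)\ge2e^{1.13}>6.01$.
- If $\delta>1/3$, then $u$ lies within $1/3$ of a point of $M$, which must belong to $A_2$ and to the first orbit. Its term alone is at least $e^{\beta/3-\beta/9}>6.01$. ∎

**Lemma 3.4.** *If $\beta\ge14.4$, every stacking of $A_2$ satisfies*
$$K(0)-\langle K\rangle_3\le0.997\,e^{\beta/3}\langle\mathcal D\rangle_1+2\langle\mathcal D\rangle_2.$$

*Proof.* If $L_{h+1}=L_h+R_hu$ for some $u$, put $\varepsilon_h=1-e^{-3\beta\delta(u)^2}$. Otherwise put $\varepsilon_h=1$. We claim that
$$\mathcal D_{h,h+1}\ge3.01\,e^{-\beta/3}\varepsilon_h.\tag{3.4}$$
In the first case this is Lemma 3.3. In the second, $\Gamma=R_hA_2^*\cap R_{h+1}A_2^*$ is a proper subgroup of $R_hA_2^*$, invariant under rotation by $\pi/3$. If $\Gamma=\{0\}$, then $K_{h,h+1}=\kappa$ by (3.1). Otherwise $\Gamma$ is triangular of index at least $3$, so $\Gamma^*$ has covering radius at most $1/3$. Then (3.1), Poisson summation and (3.2) for $\Gamma^*$ give $K_{h,h+1}\ge\kappa e^{-\beta/9}$. Since $\kappa e^{-\beta/9}\ge6.1e^{-\beta/3}$, the claim follows.

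Next we show that
$$\mathcal D_{h,h+2}+\mathcal D_{h+1,h+3}+K_{h,h+3}\ge K(0)(1-\varepsilon_h-\varepsilon_{h+1}-\varepsilon_{h+2}).$$
Because $\mathcal D\ge0$, the left side is at least $\max\{K_{h,h+2},K_{h+1,h+3},K_{h,h+3}\}$. We may assume that the four layers are translates of each other, since otherwise the right side is nonpositive.

Write the three steps as $\pm c+v_i$ modulo $A_2$, with $|v_i|$ minimal. Either two consecutive signs are opposite, or all three signs agree. In both cases one of the three pairs has a relative shift $v$ with $|v|^2\le3\sum|v_i|^2$. By (3.2), its interaction is at least $K(0)\prod(1-\varepsilon_i)\ge K(0)(1-\sum\varepsilon_i)$.

Averaging over $h$ and using (3.4) proves the lemma. ∎

### 3.4. The sharp range of spacings - Proof of Theorem 1.2

Let $E=\theta_{\mathcal C}(\alpha)-\theta_{\Lambda^t_{ABC}}(\alpha)$. In Steps 1–3 we assume $t^2\ge1/24$, that is, $\beta\le24a$.

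**Step 1:** *The case $\beta\le14.4$.* Put
$$r_k=\langle K-\bar K\rangle_k,\qquad r_k^*=K(kc)-\bar K(0)=\tfrac23\big(K(0)-K(c)\big)T_k(-\tfrac12).$$
Then $r_0=r_0^*$, and $r_k-r_k^*=\langle\mathcal D+\mathcal Y\rangle_k$ for $k=1,2$. If $\sigma$ is the spectral measure of $\bar K$, then $\langle\mathcal Y\rangle_k=\int(1-T_k)\,d\sigma$, and
$$E=\sum_kg_k(r_k-r_k^*)-\int(G(1)-G)\,d\sigma.$$
Lemmas 2.1, 3.2 and 3.1 give
$$E\ge2\sum_{k=1}^2w_k\big(\langle\mathcal D+\mathcal Y\rangle_k-\chi\langle\mathcal Y\rangle_k\big)\ge2\Big(1-\frac\chi{\rho(q)}\Big)\sum_{k=1}^2w_k\langle\mathcal D\rangle_k.$$

**Step 2:** *The case $\beta\ge14.4$.* Now $a\ge0.6$, so $\sum_{j\ge1}j^2g_{3j}\le1.001g_3$. By $\mathcal D\ge0$ and (2.1),
$$\tfrac12E\ge g_1\langle\mathcal D\rangle_1+g_2\langle\mathcal D\rangle_2-1.001g_3\big(K(0)-\langle K\rangle_3\big).$$
We have $g_3e^{\beta/3}\le g_1$ and $g_3\le e^{-3}g_2$. So Lemma 3.4 gives $\frac12E\ge0.002g_1\langle\mathcal D\rangle_1+\frac12g_2\langle\mathcal D\rangle_2$.

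**Step 3:** *Equality.* In both cases $E\ge0$, and $E=0$ forces $\langle\mathcal D\rangle_1=\langle\mathcal D\rangle_2=0$. Then consecutive layers are translates of each other by a deep hole. For $\beta\ge14.4$ this follows from (3.4). For $\beta\le14.4$, Lemma 3.1 gives $\mathcal Y_{h,h+1}=0$. By (3.1) the two layers then differ by a vector of $R_hM$, and they do not coincide because $\mathcal D(0)>0$. Finally, $\langle\mathcal D\rangle_2=0$ forces all the steps $\pm c$ to have the same sign.

**Step 4:** *Sharpness.* The shifts $\mathbf s(h)=h(c+v)$ give the energy $\sum_kg_kK(kc+kv)$. Its Laplacian at $v=0$ is $\sum_kk^2g_k\nabla^2K(kc)$. As $\beta\to\infty$, we have $\nabla^2K(0)\sim-4\beta$ and $\nabla^2K(\pm c)=O(\beta^2e^{-\beta/3})$. For large $\beta$ the Laplacian is thus at most
$$-\beta e^{-9\beta t^2}+O\big(\beta^2e^{-\beta(t^2+1/3)}\big),$$
which is negative if $t^2<1/24$. Some $v$ then lowers the energy. By continuity we may take $v\in\mathbb QA_2$, which makes the stacking periodic. ∎

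## 4. Triangular layers at arbitrary heights - Proof of Theorem 1.3

Here $\beta\le6a$. We keep the notation of Section 3, whose kernels do not depend on the heights. We show that $E\ge0$, and that $E=0$ forces $z_{h+1}-z_h=1$ for all $h$. Theorem 1.2 then settles the case of equality.

### 4.1. The case $a\ge4/3$

**Step 1:** *Third neighbours.* We claim that
$$K(0)-\langle K\rangle_3\le\max\{173,e^{2a}\}\langle\mathcal D\rangle_1+4\langle\mathcal D\rangle_2.\tag{4.1}$$
For $\beta\ge14.4$ this follows from Lemma 3.4. For $\beta\le14.4$, integrate $T_3+4T_2+8T_1+5=(x+1)(2x+1)^2$ against the spectral measures of $r$ and $r^*$. This gives
$$K(0)-\langle K\rangle_3\le8\langle\mathcal D+\mathcal Y\rangle_1+4\langle\mathcal D+\mathcal Y\rangle_2+\langle\mathcal Y\rangle_3.$$
By (2.1) and Lemma 3.1, $\langle\mathcal Y\rangle_k\le k^2\langle\mathcal Y\rangle_1\le5k^2\langle\mathcal D\rangle_1$, and (4.1) follows.

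**Step 2:** *Tangent lines.* Let $\ell_k$ be the tangent line to $g(z)=e^{-az^2}$ at the integer $k\ge1$. On $[0,\infty)$ the function $g$ is first concave and then convex, with inflection point below $1$. Also $\ell_k(0)=(1+2ak^2)e^{-ak^2}<1$. Hence $g\ge\ell_k$ on $[0,\infty)$, with equality only at $k$.

Put $\vartheta=K(c)/K(0)$. For $z\ge0$ and $K(c)\le v\le K(0)$ we have
$$vg(z)\ge K(0)\ell_k(z)-(K(0)-v)\ell_k(0),\tag{4.2}$$
$$vg(z)\ge K(c)\ell_k(z)+\vartheta g_k\,(v-K(c)).\tag{4.3}$$
The first inequality is immediate. The second is affine in $v$ and holds at $v=K(c)$. At $v=K(0)$ it reads $g\ge\vartheta\ell_k+\vartheta(1-\vartheta)g_k$, which is clear for $z\le k$. For $y=2ak(z-k)\ge0$ it follows from
$$\vartheta(2-y-\vartheta)\le(1-y/2)_+^2\le e^{-y-y^2/4}\le g(z)/g_k.$$

**Step 3:** *Summation.* Take $v=K_{h,h+k}$ and $z=z_{h+k}-z_h$. The mean of $z$ over $h$ is $k$. Using (4.2) when $3\mid k$, (4.3) otherwise, and then (2.1), we obtain
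$$\tfrac12E\ge\vartheta g_1\langle\mathcal D\rangle_1+\vartheta g_2\langle\mathcal D\rangle_2-\Sigma\,\big(K(0)-\langle K\rangle_3\big),$$
where $\Sigma=\sum_{j\ge1}j^2\ell_{3j}(0)\le19ae^{-9a}$.

We have $\vartheta\ge2e^{-2a}$. For $\beta\ge4$ this holds because $K(0)\le3/2$ and $K(c)\ge3e^{-\beta/3}$. For $\beta\le4$, (3.2) gives $\vartheta\ge e^{-4/3}$, which is enough. Moreover, for $a\ge4/3$,
$$2e^{6a}>19a\max\{173,e^{2a}\},\qquad 2e^{3a}>76a.$$
So (4.1) gives $E\ge0$. Equality forces $\langle\mathcal D\rangle_1=0$ and equality in (4.3) for $k=1$. All gaps are then equal to $1$.

### 4.2. The case $a\le4/3$

We use a quantitative version of the one-dimensional construction in [5, Sec. 9]. Truncated Laplace transforms play a similar role in [4]. Let
$$(s_1,s_2,\dots)=(1,1,4,4,9,9,\dots),\qquad\Pi_j(s)=\prod_{i>j}(1-s/s_i).$$
The product $\prod_{i>l}(1-\omega^2/i^2)$ is the Fourier transform of the probability density proportional to $\cos^{2l}(\pi z)\mathbf 1_{|z|\le1/2}$. Convolving two such densities, we find $\Pi_j(\omega^2)=\widehat{\varphi_j}(\omega)$, where $\varphi_j$ is a continuous probability density, positive on $(-1,1)$ and zero elsewhere.

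**Lemma 4.1.** *Let $b\ge b_0:=\pi^2/12$. There are numbers $\gamma_j>0$ and a positive function $\Gamma_b$ such that, for $s\ge0$,*
$$e^{-bs}=\Pi_0(s)\Gamma_b(s)+\sum_{j\ge1}\gamma_j\Pi_j(s).$$
*The function $(s-1)\Gamma_b(s)$ is increasing and at most $\gamma_1$. Moreover*
$$1-\frac{\pi^2}{3b}\le\Gamma_b(0)\le\frac{b^2}2,\qquad\Gamma_b(s)\ge\Gamma_b(0)e^{-(b-0.74)s}.$$

*Proof.* Let $Z_i$ be independent exponential variables of mean $1/s_i$, and let $S_j=\sum_{i>j}Z_i$. Define
$$\Gamma^j(s)=\mathbb E\big[e^{-s(b-S_j)}\mathbf 1_{S_j\le b}\big],\qquad\gamma_j=\Gamma^j(s_j),\qquad\Gamma_b=\Gamma^0.$$
Integrating out $Z_j$ gives $\Gamma^j=\gamma_j+(1-s/s_j)\Gamma^{j-1}$. Multiply by $\Pi_j$ and sum over $j$. Since $\Pi_j\Gamma^j\to e^{-bs}$, we get the expansion. The case $j=1$ reads $(s-1)\Gamma_b=\gamma_1-\Gamma^1$, which gives the second assertion.

The bounds on $\Gamma_b(0)=\mathbb P(S_0\le b)$ follow from $\mathbb ES_0=\pi^2/3$ and $S_0\ge Z_1+Z_2$.

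For the last bound we use the classical formula (see [3], where $2S_0/\pi^2$ is called $S_2$)
$$\mathbb P(S_0\le\tau)=4\pi^{5/2}\tau^{-3/2}\sum_{i\ge1}i^2e^{-\pi^2i^2/\tau}.$$
On $(0,b_0]$ its logarithmic derivative is at least $\pi^2/\tau^2-3/(2\tau)\ge126/\pi^2$. Therefore
$$\mathbb E[S_0\mid S_0\le b]\ge\mathbb E[S_0\mid S_0\le b_0]\ge b_0-\pi^2/126>0.74,$$
and Jensen's inequality concludes the proof. ∎

**Step 1:** *Auxiliary functions.* Put $b=\pi^2/(9a)\ge b_0$, so that $q\le e^{-2b}<0.1931$. Set
$$\lambda=b-0.74,\qquad\gamma_0=\Gamma_b(0),\qquad\mu=e^{4b}/8-1.$$
Since $\beta\le8$, Lemma 3.1 gives $\mathcal D\ge\mu\mathcal Y$. We also have $\frac54\mu e^{-9\lambda/4}\ge2+\lambda$: at $b_0$ the two sides are $2.44\ldots$ and $2.08\ldots$, and the left side has the larger logarithmic derivative. Lemma 4.1 then yields
$$\mu\gamma_1\ge\mu(s-1)\Gamma_b(s)\ge\gamma_0(2+\lambda)\qquad\text{for }s\ge9/4.\tag{4.4}$$

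Normalize $g(z)=\sqrt{a/\pi}\,e^{-az^2}$, so that $\hat g(\omega)=e^{-bs}$ with $s=9\omega^2$. Define continuous functions $A,B,U$ by
$$\hat A=\Pi_0(\omega^2)\Gamma_{9b}(\omega^2),\qquad\hat B=\Pi_0(s)\Gamma_b(s),$$
$$\hat U=\gamma_0\Pi_2(s)\big(1-(2+\lambda)s\big)=\gamma_0\big((2+\lambda)\Pi_1(s)-(1+\lambda)\Pi_2(s)\big).$$
By Lemma 4.1 and (4.4), they have the following properties.

- $A<g$ on $(-1,1)$, and $A=g$ elsewhere.
- $B\le g$ and $U\le\gamma_0(2+\lambda)\frac13\varphi_1(z/3)\le\mu(g-B)$. For $|z|\ge3$, $B=g$ and $U=0$.
- $\hat A,\hat B\ge0$. Also $\hat B\ge\hat U$, because $(1-s)^2e^{-\lambda s}\ge1-(2+\lambda)s$.

Let $F(u,z)=K(c)A(z)+\mathcal D(u)B(z)+\mathcal Y(u)U(z)$. Then
$$K(u)g(z)-F(u,z)\ge K(c)\,(g-A)(z)\ge0,\tag{4.5}$$
and the left side vanishes at $(kc,k)$ for every integer $k\ne0$. With $y_*=\bar K(0)-\kappa$, we can write
$$F=F_0+(K-\bar K)B+(\bar K-\kappa)(B-U),\tag{4.6}$$
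where $F_0=K(c)A+(\kappa-K(c))B+y_*U$.

**Step 2:** *Positivity of $\widehat{F_0}$.* The Fourier series of $K$ gives
$$y_*\le6.1\kappa q^3,\qquad K(c)\ge(1-3q)\kappa\ge0.42\kappa,\qquad\kappa-K(c)\ge3\kappa q-y_*\ge\tfrac95\mu y_*.$$
For $s\ge9/4$ we have $\frac95(s-1)\ge s$. Since $\Pi_0=(s-1)^2\Pi_2$, (4.4) gives
$$(\kappa-K(c))\hat B\ge y_*\gamma_0(2+\lambda)s\Pi_2(s)\ge-y_*\hat U.$$
For $s\le9/4$ we have $|\omega|\le\frac12$ and $s\Pi_2(s)\le se^{-s}\le1/e$. By Lemma 4.1,
$$K(c)\hat A\ge0.42\kappa\cdot\frac4{\pi^2}\cdot\frac59\,e^{-9b/4},\qquad-y_*\hat U\le6.1\kappa e^{-6b}\,\frac{b^2(2+\lambda)}{2e}.$$
It remains to check that $e^{15b/4}\ge12b^2(2+\lambda)$. At $b_0$ the two sides are $21.8\ldots$ and $16.9\ldots$, and again the left side has the larger logarithmic derivative. Thus $\widehat{F_0}\ge0$.

**Step 3:** *Conclusion.* We claim that
$$\frac1N\sum_{h=1}^N\sum_{k\in\mathbb Z}F(\cdot,z_h-z_k)_{hk}\ge\widehat{F_0}(0).\tag{4.7}$$
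The last two terms of (4.6) give products of positive semidefinite kernels, so they contribute nonnegatively. By Poisson summation, the first term contributes
$$\sum_{j\in\mathbb Z}\widehat{F_0}(j/N)\,\Big|\frac1N\sum_{h=1}^Ne(jz_h/N)\Big|^2\ge\widehat{F_0}(0).$$
Poisson summation applies because $A,B,U$ are continuous and rapidly decreasing, with transforms $O(\omega^{-2})$.

For $\Lambda^t_{ABC}$ there is equality in (4.7). Indeed, $\widehat{F_0}$ vanishes on $\mathbb Z\setminus\{0\}$, $\hat B$ vanishes on $\mathbb Z\pm\frac13$, and $\hat B-\hat U$ vanishes on $\mathbb Z$.

The terms $h=k$ of $Kg-F$ are the same for all stackings. Hence (4.5) and (4.7) give $E\ge0$. If $E=0$, then (4.5) forces every gap $z_{h+1}-z_h$ to be at least $1$. The gaps have mean $1$, so they all equal $1$. ∎

## 5. Square and cubic layers - Proof of Theorem 1.4

**Step 1:** *An exact criterion for each $(\alpha,t)$.* Let $\tilde G=G_{\pi/\alpha}$ and $x_i=\cos2\pi u_i$. By Poisson summation, $\theta_{\mathbb Z^n+u}(\alpha)=\alpha^{-n/2}\prod_i\tilde G(x_i)$. Put $\lambda_\pm=\tilde G(\pm1)^{n-1}\tilde G'(\pm1)$, so that $0<\lambda_-<\lambda_+$. Since $\tilde G$ is positive, increasing and convex,
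$$\prod_i\tilde G(x_i)\ge\tilde G(-1)^n+\lambda_-\sum_i(1+x_i),\qquad\prod_i\tilde G(x_i)\ge\tilde G(1)^n-\lambda_+\sum_i(1-x_i).$$
Write $\mathbf s(h)=h(\frac12,\dots,\frac12)+v_h$, and let $\sigma$ be the spectral measure of the kernel $\sum_i\cos2\pi(v_h-v_k)_i$. Apply the first bound when $h-k$ is odd and the second when it is even. This gives
$$\theta_{\Lambda_{\mathbf s}}(\alpha)-\theta_{\Lambda^t_{AB}}(\alpha)\ge\frac{\alpha^{-n/2}}2\int\big(J(1)-J(x)\big)\,d\sigma(x),$$
where
$$J(x)=-(\lambda_+-\lambda_-)G(x)-(\lambda_++\lambda_-)G(-x).$$

The function $J$ is strictly concave. If $J'(1)\ge0$, the integral is nonnegative, and it vanishes only if $\sigma$ is concentrated at $1$. In that case $v_h$ is constant modulo $\mathbb Z^n$.

Conversely, for $v_h=hv$ the two bounds are exact to second order in $v$. The energy difference is then $\pi^2\alpha^{-n/2}J'(1)|v|^2+o(|v|^2)$, and we may take $v$ rational. So $\Lambda^t_{AB}$ is a minimizer if and only if $J'(1)\ge0$, which means
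$$\frac{\lambda_-}{\lambda_+}\ge\frac{G'(1)-G'(-1)}{G'(1)+G'(-1)}=\frac{\theta_3'(\tau)}{\theta_2'(\tau)},\qquad\tau=4\alpha t^2.\tag{5.1}$$
Here $\theta_2(\tau)=\sum_je^{-\pi\tau(j+1/2)^2}$, $\theta_3(\tau)=\sum_je^{-\pi\tau j^2}$ and $\theta_4(\tau)=\sum_j(-1)^je^{-\pi\tau j^2}$.

**Step 2:** *Sufficiency.* Let $\ell=\log(\theta_3/\theta_2)$. We use the classical identities $\theta_3^4-\theta_2^4=\theta_4^4$ and $\ell'=\frac\pi4\theta_4^4$. The function $\theta_4$ is increasing, by its product formula. Differentiating the first identity gives $\theta_3'/\theta_2'\le e^{-3\ell}$. The second shows that $\ell$ is convex, and $\ell(0^+)=0$.

If $t^2\ge\max\{1/4,n/12\}$, it follows that $3\ell(\tau)\ge12t^2\ell(\alpha)\ge n\ell(\alpha)$. By log-concavity of $\tilde G$,
$$\frac{\lambda_-}{\lambda_+}\ge\Big(\frac{\tilde G(-1)}{\tilde G(1)}\Big)^n=e^{-n\ell(\alpha)}\ge e^{-3\ell(\tau)},$$
which proves (5.1).

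**Step 3:** *Necessity.* As $\alpha\to\infty$, the two sides of (5.1) are $e^{-n\pi\alpha/4+o(\alpha)}$ and $e^{-3\pi\alpha t^2+o(\alpha)}$. This forces $t^2\ge n/12$. As $\alpha\to0$, they are $1-(4(n-1)+o(1))e^{-\pi/\alpha}$ and $1-e^{-\pi/(4\alpha t^2)+o(1/\alpha)}$. This forces $t^2\ge1/4$. ∎

## 6. A remaining question

The ranges in Theorems 1.1, 1.2 and 1.4 cannot be enlarged. The bound $t\ge1/\sqrt6$ in Theorem 1.3 comes from the estimates of Section 4, and the only obstruction we know is that of Theorem 1.2.

**Question 6.1.** Does Theorem 1.3 hold for all $t\ge1/\sqrt{24}$, and in particular for the BCC lattice?
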